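\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{{\mathbb R}}
\renewcommand\AA{\mathcal A}
\newcommand\DD{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\NN{\mathcal N}
\newcommand\WW{\mathcal W}
\newcommand\XX{\mathcal X}
\newcommand\YY{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\el}{\mathbf e_\lambda}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title[Self-similar stability for the Keller-Segel equation]{An elementary proof of the self-similar stability of the parabolic-parabolic Keller-Segel equation}
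\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Keller-Segel equation, self-similar profile, nonlinear stability, Hardy inequality}
\subjclass[2020]{35B35, 35B40, 35K45, 35Q92}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Alvarez Borges, Carrapatoso and Mischler: the self-similar profile of the planar parabolic-parabolic Keller-Segel equation is nonlinearly exponentially stable when the time scale parameter is small. We first derive an explicit spectral gap at the profile itself from one-dimensional Hardy inequalities. Energy estimates and a single contraction argument then yield the theorem, with the endpoint decay rate and for a wider range of weights. Neither spectral theory nor any result on the parabolic-elliptic equation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the parabolic-parabolic Keller-Segel system on $\R^2$, which in self-similar variables reads
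\begin{equation}\label{eq:KS}
\left\{
\begin{aligned}
\partial_t f &= \Delta f + \Div(\mu x f - f\nabla u), \\
\partial_t u &= \frac1\eps(\Delta u + f) + \mu x\cdot\nabla u .
\end{aligned}
\right.
\end{equation}
The unknown $f$ is a density of cells, and $u$ is the concentration of a chemical signal that the cells produce and follow \cite{P,KS}. The drift parameter $\mu>0$ is fixed and the time scale $\eps>0$ is small.

\smallskip
Alvarez Borges, Carrapatoso and Mischler \cite[Theorem~1.1]{ACM} proved that the self-similar profile is nonlinearly exponentially stable in this regime. Radial perturbations had been treated before in \cite{CM}. Both proofs view \eqref{eq:KS} as a perturbation of the parabolic-elliptic equation $\eps=0$. They take as input the spectral gap of that equation, found by Campos and Dolbeault \cite{CD} and extended to polynomial weights by Ega\~na and Mischler \cite{EM}. Our purpose is to prove the theorem of \cite{ACM} directly, without using any of these results. For the Cauchy problem with large data we refer to \cite{CC,CM,H}, and for convergence to self-similarity under smallness conditions to \cite{CEM}.

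\smallskip
The \emph{normalized self-similar profile} is the smooth radial solution $(Q,P)$ of
\begin{equation}\label{eq:QP}
\Delta Q + \Div(\mu xQ - Q\nabla P)=0, \qquad
\Delta P + Q + \eps\mu\, x\cdot\nabla P=0, \qquad Q(0)=8,
\end{equation}
see \cite{NSY,BCD,CEM}. All that we need about it will be read off from \eqref{eq:QP}. As in \cite{ACM}, we write
$$
f=Q+g, \qquad u=P+\kappa*g+w, \qquad \int g=0, \qquad \kappa(x):=-\frac1{2\pi}\log|x|.
$$
Since $x\cdot\nabla\kappa*g=\nabla\kappa*(xg)$ when $g$ has zero mass, \eqref{eq:KS} becomes
\begin{equation}\label{eq:gw}
\left\{
\begin{aligned}
\partial_t g &= \Lambda g-\Div F, \\
\partial_t w &= \frac1\eps\Delta w+\mu x\cdot\nabla w+g+\nabla\kappa*(\KK g+F),
\end{aligned}
\right.
\end{equation}
where
$$
\Lambda g:=\Delta g+\Div(\mu xg-\KK g), \qquad \KK g:=g\nabla P+Q\nabla\kappa*g,
$$
and where the \emph{flux} $F$ is
\begin{equation}\label{eq:F}
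F=Q\nabla w+g\nabla w+g\nabla\kappa*g .
\end{equation}
This is the system studied in \cite{ACM}, with its terms regrouped; the operator $\Lambda$ is called $\mathcal L_{1,1}$ there.

\smallskip
With $\la x\ra:=(1+|x|^2)^{1/2}$, the spaces $L^p_k$ and $H^1_k$ are defined by the norms
$$
\|g\|_{L^p_k}:=\|\la x\ra^kg\|_{L^p}, \qquad \|g\|_{H^1_k}^2:=\|g\|_{L^2_k}^2+\|\nabla g\|_{L^2_k}^2 .
$$
For $k>1$, $L^2_{k,0}$ is the subspace of $L^2_k$ of functions with zero mass. The space $\dot H^\sigma$ consists of the tempered distributions $w$ with $\widehat w\in L^1_{\rm loc}$ and $\|w\|_{\dot H^\sigma}:=\||\xi|^\sigma\widehat w\|_{L^2}<\infty$. We set
$$
\XX:=L^2_k\times(\dot H^s\cap\dot H^1), \qquad \YY:=H^1_k\times(\dot H^s\cap\dot H^2),
$$
each with the sum of the three norms involved. Equations and initial conditions are understood in the sense of distributions.

\begin{theo}\label{theo:main}
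Let $\mu>0$, $s\in(0,1)$ and $k>2-s$, and put $\lambda:=\mu(1-s)$. There exist $\eps_0,\eta_0,C>0$, depending only on $\mu,s,k$, with the following property. If $\eps\in(0,\eps_0)$, $g_0\in L^2_{k,0}$ and $\|(g_0,w_0)\|_\XX\le\eta_0$, then \eqref{eq:gw}--\eqref{eq:F} has exactly one global solution $(g,w)\in L^\infty_t(\XX)\cap L^2_t(\YY)$ with initial datum $(g_0,w_0)$. This solution satisfies
\begin{equation}\label{eq:energy}
\|(g,w)\|_{L^\infty_t(\XX)}+\|(g,w)\|_{L^2_t(\YY)}\le C\,\|(g_0,w_0)\|_\XX
\end{equation}
and
\begin{equation}\label{eq:decay}
\|(g(t),w(t))\|_\XX\le C\,e^{-\lambda t}\,\|(g_0,w_0)\|_\XX, \quad\forall\,t\ge0 .
\end{equation}
\end{theo}

This contains \cite[Theorem~1.1]{ACM}, which is stated for $k>3$ and for rates strictly below $\mu(1-s)$.

\smallskip
The proof in \cite{ACM} estimates the convergence of the profiles as $\eps\to0$, perturbs the resolvent and the spectral projector of the limit operator, applies a spectral mapping theorem and iterated Duhamel formulas, and then treats the linearized and the nonlinear systems in turn. We avoid these steps by means of two observations.

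The first is that, for every $\eps$,
\begin{equation}\label{eq:sym}
\Lambda g=\Div\Bigl(Q\nabla\Bigl(\frac gQ-\kappa*g\Bigr)\Bigr),
\qquad
-\Delta\log Q\ge Q+2(\mu-4\eps),
\end{equation}
and that the inequality gives $\Lambda$ a spectral gap of size at least $\mu-4\eps$, by a one-page argument. There is thus no need to let $\eps$ tend to $0$. The second is that the linear coupling and the nonlinearity can be handled together, by one contraction on the flux $F$. The only outside tools are the Hardy-Littlewood-Sobolev and Ladyzhenskaya inequalities and J.-L.~Lions' existence theorem for linear parabolic equations.

\smallskip
Several ideas come from earlier work. From \cite{ACM} we keep the unknown $w$, the weighted energy computation, the smallness of $\nabla w$ in $L^2_t$ for small $\eps$, and the $L^4$ estimate of the quadratic terms. The forms $\EE$ and $\DD$ of Section~\ref{sec:ineq} are those of \cite{CD}, as are the separation of radial and non-radial functions, the use of cumulated masses, and the role of the translation and dilation modes. For $\eps=0$, our inequality \eqref{eq:ED} is the gap inequality of that paper. At the critical mass, Rapha\"el and Schweyer \cite{RS} use the derivative of the potential as a ground state. For the repulsive Poisson-Nernst-Planck system, Li \cite{Li} combines duality with ground state transforms. His treatment of radial functions is of the same kind as ours, whereas for non-radial functions he constructs explicit fluxes mode by mode and we add two Hardy inequalities. The splitting in Section~\ref{sec:g} is the enlargement method of Gualdani, Mischler and Mouhot \cite{GMM}, carried out on the equation. The multiplier in Section~\ref{sec:w} is in the spirit of Alinhac's ghost weight \cite{A}.

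\smallskip
Section~\ref{sec:QP} contains the bounds on the profile, and Section~\ref{sec:ineq} the spectral gap. In Sections~\ref{sec:g} and~\ref{sec:w} we solve the two equations of \eqref{eq:gw} for a given flux. Section~\ref{sec:proof} closes the argument.

\smallskip
Throughout, $\mu,s,k,\lambda$ are as in Theorem~\ref{theo:main}, and
\begin{equation}\label{eq:eps}
0<\eps\le\min\Bigl(\frac{\mu s}8,\frac1{2\mu}\Bigr), \qquad \nu:=\mu-4\eps .
\end{equation}
In particular $\eps\le1/4$ and $\nu\ge\mu(1-s/2)$. Constants, including those implicit in $\lesssim$, depend only on $\mu,s,k$. We write $\el(t):=e^{\lambda t}$ and $r:=|x|$, and a prime denotes the derivative of a radial function.

\section{Estimates on $Q$ and $P$}\label{sec:QP}

\begin{lem}\label{lem:QP}
The function $Q$ is positive, and $V:=-\log Q$ satisfies $\nabla V=\mu x-\nabla P$. Moreover
\begin{equation}\label{eq:QPbounds}
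|\nabla P|\lesssim\la x\ra^{-1}, \qquad
\mu r\le V'\le(\mu+4)r, \qquad
8e^{-(\mu+4)r^2/2}\le Q\le8e^{-\mu r^2/2},
\end{equation}
and
\begin{equation}\label{eq:DeltaV}
\Delta V\ge Q+2\nu .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:QP}]
By the first equation in \eqref{eq:QP}, the function $r(Q'+\mu rQ-QP')$ is constant. It vanishes at $r=0$, so that $Q=8\exp(P-P(0)-\mu r^2/2)$. The second equation reads $(re^{\eps\mu r^2/2}P')'=-re^{\eps\mu r^2/2}Q$, whence
$$
0\le-rP'(r)\le\int_0^rQ(\tau)\,\tau\,\d\tau .
$$
Therefore $P\le P(0)$, then $Q\le8e^{-\mu r^2/2}$, and then $0\le-rP'\le\min(4r^2,8/\mu)$. This gives \eqref{eq:QPbounds}. Finally
$\Delta V=2\mu-\Delta P=2\mu+Q+\eps\mu rP'\ge2\mu+Q-8\eps$.
\end{proof}

The lemma proves both statements in \eqref{eq:sym}.

\section{Functional inequalities}\label{sec:ineq}

\subsection{Standard inequalities}
We use the Hardy-Littlewood-Sobolev inequality (see \cite[Theorem~4.3]{LL}) and the Ladyzhenskaya inequality, in the form
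\begin{equation}\label{eq:standard}
\|\nabla\kappa*g\|_{L^4}\lesssim\|g\|_{L^{4/3}}, \qquad
\|g\|_{L^4}^2\lesssim\|g\|_{L^2}\|\nabla g\|_{L^2}.
\end{equation}
Since $k>1$, H\"older's inequality gives the continuous embeddings $L^2_k\subset L^1$, $L^4_k\subset L^{4/3}$ and $L^2_{k-1/2}\subset L^{4/3}$. With \eqref{eq:QPbounds}, we get in particular
\begin{equation}\label{eq:K}
\|\KK g\|_{L^2_k}\lesssim\|g\|_{L^2_{k-1}}+\|Q\|_{L^4_k}\|\nabla\kappa*g\|_{L^4}\lesssim\|g\|_{L^2_{k-1/2}} .
\end{equation}

Let $L^2(Q^{-1})$, $L^2(Q)$ and $H^1(Q)$ be the Lebesgue and Sobolev spaces of the measures $Q^{-1}\d x$ and $Q\,\d x$. The map $g\mapsto\kappa*g$ is bounded from $L^2(Q^{-1})$ to $H^1(Q)$. This follows from \eqref{eq:standard} and from $|\kappa*g|^2\le(\kappa^2*Q)\int g^2/Q$, where $\kappa^2*Q\lesssim\la x\ra$. On the space
$$
\HH:=\Bigl\{g\in L^2(Q^{-1});\ \int g=0\Bigr\}
$$
we have $\int g\,\kappa*g=\int|\nabla\kappa*g|^2$. Indeed, this is Green's formula when $g\in\HH\cap C_c^\infty$, since then $\kappa*g=O(r^{-1})$ and $\nabla\kappa*g=O(r^{-2})$, and it extends by density.

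\subsection{The spectral gap}
For $g\in\HH$ we define
$$
\|g\|_*:=\sup\Bigl\{\int g\psi;\ \psi\in H^1(Q),\ \int Q|\nabla\psi|^2\le1\Bigr\}.
$$
The next inequality is the core of the paper.

\begin{prop}\label{prop:gap}
For any $g\in\HH$,
\begin{equation}\label{eq:gap}
\int|\nabla\kappa*g|^2+\nu\|g\|_*^2\le\int\frac{g^2}Q .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $p,\zeta$ be smooth and positive on $(0,\infty)$, and let $\varphi\in H^1$ have compact support in $(0,\infty)$. Expanding $\int p\,(\varphi'-\varphi\zeta'/\zeta)^2\,\d r\ge0$ and integrating by parts gives the classical inequality
\begin{equation}\label{eq:GS}
\int_0^\infty p\,(\varphi')^2\,\d r\ge-\int_0^\infty\frac{(p\zeta')'}\zeta\,\varphi^2\,\d r ,
\end{equation}
which we shall use three times.

Write $g=g^\circ+g^\perp$, where $g^\circ$ is the average of $g$ over rotations. The two integrals in \eqref{eq:gap} are additive under this decomposition, and so is $\int Q|\nabla\psi|^2$. Since $\int g\psi=\int g^\circ\psi^\circ+\int g^\perp\psi^\perp$, we also have $\|g\|_*^2\le\|g^\circ\|_*^2+\|g^\perp\|_*^2$. It is thus enough to treat the cases $g=g^\circ$ and $g=g^\perp$, with test functions $\psi$ of the same type as $g$. We set $\phi:=\kappa*g$, which is also of that type.

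\medskip\noindent
{\sl Step 1. Radial functions.}
The left-hand side of \eqref{eq:gap} is lower semicontinuous on $\HH$, so we may assume by density that $g\in C_c^\infty(\R^2\setminus\{0\})$. As $g$ has zero mass, $m(r):=\int_0^rg(\tau)\tau\,\d\tau$ belongs to $C_c^\infty(0,\infty)$. We have $g=m'/r$, $\phi'=-m/r$ and $\int g\psi=-2\pi\int_0^\infty m\psi'\,\d r$. By the Cauchy-Schwarz inequality,
$$
\int|\nabla\phi|^2+\nu\|g\|_*^2\le2\pi\int_0^\infty(Q+\nu)\frac{m^2}{rQ}\,\d r .
$$
Now take $p=1/(rQ)$ and $\zeta=r^2Q$ in \eqref{eq:GS}. Then $p\zeta'=2-rV'$ and $(p\zeta')'=-r\Delta V$, so that
$$
\int\frac{g^2}Q=2\pi\int_0^\infty\frac{(m')^2}{rQ}\,\d r\ge2\pi\int_0^\infty\Delta V\,\frac{m^2}{rQ}\,\d r .
$$
We conclude by \eqref{eq:DeltaV}.

\medskip\noindent
{\sl Step 2. Functions with zero mean on circles.}
Let $z(r):=\frac1r\int_0^rQ(\tau)\tau\,\d\tau$. The two pairs $(a,\zeta)=(1,z)$ and $(a,\zeta)=(Q,r)$ solve the same equation
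\begin{equation}\label{eq:pairs}
\frac{a\zeta}{r^2}-\frac{(ra\zeta')'}r=-Q'=QV' .
\end{equation}
This is immediate for the second pair. For the first, $z'=Q-z/r$ gives $(rz')'=rQ'+z/r$.

Let $\varphi\in H^1_{\rm loc}(\R^2)$ have zero mean on circles centred at the origin, with $\int a|\nabla\varphi|^2<\infty$. We use Wirtinger's inequality on each circle, then \eqref{eq:GS} with $p=ra$ on each ray, and \eqref{eq:pairs}. This gives
\begin{equation}\label{eq:Hardy}
\int a|\nabla\varphi|^2\ge\int a\Bigl(|\partial_r\varphi|^2+\frac{\varphi^2}{r^2}\Bigr)\ge\int\frac{QV'}\zeta\,\varphi^2 .
\end{equation}
To justify the second inequality, apply it to $\chi_n(r)\varphi$, where $\one_{[1/n,n]}\le\chi_n\le\one_{[1/(2n),2n]}$ and $r|\chi_n'|\lesssim1$. The first inequality shows that $\int a\varphi^2/r^2<\infty$, so that $\int a(\chi_n')^2\varphi^2\to0$, and Fatou's lemma applies.

By the Cauchy-Schwarz inequality and \eqref{eq:Hardy},
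$$
\Bigl(\int g\varphi\Bigr)^2\le\int\frac\zeta{V'}\frac{g^2}Q\;\int a|\nabla\varphi|^2 .
$$
We use the first pair with $\varphi=\phi$, recalling that $\int g\phi=\int|\nabla\phi|^2$, and the second pair with $\varphi=\psi$. We obtain
$$
\int|\nabla\phi|^2\le\int\frac z{V'}\frac{g^2}Q, \qquad \|g\|_*^2\le\int\frac r{V'}\frac{g^2}Q .
$$
Integrating \eqref{eq:DeltaV} over the disc of radius $r$ gives $z+\nu r\le V'$, and \eqref{eq:gap} follows.
\end{proof}

The linearized free energy and its dissipation are
$$
\EE(g):=\int g\Bigl(\frac gQ-\kappa*g\Bigr), \qquad
\DD(g):=\int Q\Bigl|\nabla\Bigl(\frac gQ-\kappa*g\Bigr)\Bigr|^2 .
$$

\begin{cor}\label{cor:gap}
For any $g\in\HH$ we have $\|g\|_{L^2_k}^2\lesssim\EE(g)$. If in addition $g/Q\in H^1(Q)$, then
\begin{equation}\label{eq:ED}
\nu\,\EE(g)\le\DD(g)
\end{equation}
and $\|g\|_{H^1_k}^2\lesssim\DD(g)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
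Set $\phi:=\kappa*g$ and $h:=g/Q$. Proposition~\ref{prop:gap} says that $\nu\|g\|_*^2\le\EE(g)$. Since $Q\le8$, we have $\|\nabla\phi\|_{L^2}^2=\int g\phi\le\sqrt8\,\|g\|_*\|\nabla\phi\|_{L^2}$. Hence
$$
\|\nabla\phi\|_{L^2}^2\le\frac8\nu\,\EE(g), \qquad
\|g\|_{L^2_k}^2\lesssim\int Qh^2\le\Bigl(1+\frac8\nu\Bigr)\EE(g).
$$
Next, $\EE(g)=\int g(h-\phi)\le\|g\|_*\DD(g)^{1/2}\le(\EE(g)\DD(g)/\nu)^{1/2}$, which is \eqref{eq:ED}. Finally, $\nabla g=Q(\nabla h-h\nabla V)$ and \eqref{eq:QPbounds} give
\[
\|g\|_{H^1_k}^2\lesssim\int Q(h^2+|\nabla h|^2)\le\int Qh^2+2\DD(g)+16\|\nabla\phi\|_{L^2}^2\lesssim\DD(g).\qedhere
\]
\end{proof}

\section{Estimates for $\Lambda$}\label{sec:g}

We recall J.-L.~Lions' theorem (see \cite[Theorem~10.9]{B} and \cite{LM}). Let $\mathsf V\subset\mathsf H$ be separable Hilbert spaces, with continuous and dense embedding. Let $\mathfrak a_t$, $0<t<T$, be uniformly bounded bilinear forms on $\mathsf V$, measurable in $t$, such that $\mathfrak a_t(h,h)\ge c\|h\|_{\mathsf V}^2-C\|h\|_{\mathsf H}^2$ with $c>0$. Then, for $h_0\in\mathsf H$ and $S\in L^2(0,T;\mathsf V')$, the problem
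$$
\partial_th+\mathfrak a_t(h,\cdot)=S, \qquad h(0)=h_0,
$$
has a unique solution in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')$. This space embeds in $C([0,T];\mathsf H)$ and smooth $\mathsf V$-valued functions are dense in it, which justifies the energy identities below.

\begin{lem}\label{lem:energy}
There exist $\gamma,M>0$ such that the following holds for any bounded operator $\AA:L^2_k\to L^2_{k,0}$ and any $T>0$. Given $g_0\in L^2_{k,0}$ and $F\in L^2(0,T;L^2_k)$, the problem
\begin{equation}\label{eq:gA}
\partial_tg=\Lambda g-\AA g-\Div F, \qquad g(0)=g_0,
\end{equation}
has a unique solution in $L^2(0,T;H^1_k)$. It belongs to $C([0,T];L^2_{k,0})$, and
\begin{equation}\label{eq:energyk}
\frac12\frac{\d}{\d t}\|g\|_{L^2_k}^2+\lambda\|g\|_{L^2_k}^2+\frac\gamma2\|g\|_{H^1_k}^2
\le M\|F\|_{L^2_k}^2+M\|g\|_{L^2_{k-1/2}}^2-\la\AA g,g\ra_{L^2_k}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
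The substitution $g(t,x)=e^{2\mu t}\tilde g(t,e^{\mu t}x)$ preserves the weighted spaces on $(0,T)$, removes the term $\Div(\mu xg)$ and turns $\Delta$ into $e^{2\mu t}\Delta$. By \eqref{eq:K}, the remaining linear terms are bounded from $L^2_k$ to the dual of $H^1_k$. Lions' theorem with $H^1_k\subset L^2_k$ therefore gives existence, uniqueness and continuity. Testing with cutoffs $\chi(x/n)$ and using $L^2_k\subset L^1$, we see that the mass stays zero.

Let $\omega:=\la x\ra^{2k}$, so that $\frac12x\cdot\nabla\omega=k\omega-k\la x\ra^{2k-2}$. We test the equation with $\omega g$. This is allowed in the variable $y=e^{\mu t}x$, because $\la e^{-\mu t}y\ra^{2k}\la y\ra^{-2k}$ is bounded on $(0,T)\times\R^2$, together with its derivatives. We find
\begin{multline*}
\frac12\frac{\d}{\d t}\|g\|_{L^2_k}^2+\|\nabla g\|_{L^2_k}^2+\mu(k-1)\|g\|_{L^2_k}^2\\
=\int\Bigl(\frac12\Delta\omega+\mu k\la x\ra^{2k-2}\Bigr)g^2+\int(\KK g+F)\cdot\nabla(\omega g)-\la\AA g,g\ra_{L^2_k}.
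\end{multline*}
By \eqref{eq:K}, the two integrals on the right are $\lesssim(\|g\|_{L^2_{k-1/2}}+\|F\|_{L^2_k})\|g\|_{H^1_k}$. The number $\gamma:=\min(1,\mu(k-1)-\lambda)$ is positive since $k>2-s$, and Young's inequality gives \eqref{eq:energyk}.
\end{proof}

\begin{prop}\label{prop:g}
If $g_0\in L^2_{k,0}$ and $\el F\in L^2_tL^2_k$, the solution of $\partial_tg=\Lambda g-\Div F$, $g(0)=g_0$, satisfies
$$
\|\el g\|_{L^\infty_tL^2_k}+\|\el g\|_{L^2_tH^1_k}\lesssim\|g_0\|_{L^2_k}+\|\el F\|_{L^2_tL^2_k}.
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
With $M$ from Lemma~\ref{lem:energy} and $R\ge1$ to be chosen, we set
$$
\AA g:=M\Bigl(\one_{B_R}\,g-\frac1\pi\one_{B_1}\int_{B_R}g\Bigr),
$$
which has zero mass and is supported in $\overline{B_R}$. We construct the solution as $g=g_1+g_2$, where $g_1$ solves \eqref{eq:gA} and
\begin{equation}\label{eq:g2}
\partial_tg_2=\Lambda g_2+\AA g_1, \qquad g_2(0)=0 .
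\end{equation}

\medskip\noindent
{\sl Step 1. Estimate of $g_1$.}
Since $g_1$ has zero mass, $|\int_{B_R}g_1|=|\int_{B_R^c}g_1|\lesssim R^{1-k}\|g_1\|_{L^2_k}$. Therefore
$$
M\|g_1\|_{L^2_{k-1/2}}^2-\la\AA g_1,g_1\ra_{L^2_k}\le M(R^{-1}+CR^{1-k})\|g_1\|_{L^2_k}^2 .
$$
We fix $R$ so that the factor on the right is at most $\gamma/4$. Then \eqref{eq:energyk} gives
$$
\frac12\frac{\d}{\d t}\|g_1\|_{L^2_k}^2+\lambda\|g_1\|_{L^2_k}^2+\frac\gamma4\|g_1\|_{H^1_k}^2\le M\|F\|_{L^2_k}^2 .
$$
Multiplying by $e^{2\lambda t}$ and integrating proves the desired estimate for $g_1$.

\medskip\noindent
{\sl Step 2. Estimate of $g_2$.}
By the lower bound on $Q$ in \eqref{eq:QPbounds}, $\AA$ is bounded from $L^2_k$ to $\HH$. In view of \eqref{eq:sym}, we can solve \eqref{eq:g2} for $h=g_2/Q$ by Lions' theorem, with $H^1(Q)\subset L^2(Q)$ and
$$
\mathfrak a(h,\psi):=\int Q\,\nabla\bigl(h-\kappa*(Qh)\bigr)\cdot\nabla\psi .
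$$
Indeed, $h\mapsto\kappa*(Qh)$ is bounded from $L^2(Q)$ to $H^1(Q)$. It is also symmetric on $L^2(Q)$. The test function $\psi=1$ shows that $g_2(t)\in\HH$, and $\psi=h-\kappa*g_2$ gives
$$
\frac12\frac{\d}{\d t}\EE(g_2)+\DD(g_2)=\int(\AA g_1)(h-\kappa*g_2)\le\|\AA g_1\|_*\,\DD(g_2)^{1/2}.
$$
We have $\|\AA g_1\|_*\lesssim\|g_1\|_{L^2_k}$ by \eqref{eq:gap}, and $\lambda/\nu\le1-s/2$ by \eqref{eq:eps}. Thus \eqref{eq:ED} and Young's inequality yield
$$
\frac12\frac{\d}{\d t}\EE(g_2)+\lambda\,\EE(g_2)+\frac s4\,\DD(g_2)\le C\|g_1\|_{L^2_k}^2 .
$$
We multiply by $e^{2\lambda t}$, integrate, and use Corollary~\ref{cor:gap} to get
$$
\|\el g_2\|_{L^\infty_tL^2_k}+\|\el g_2\|_{L^2_tH^1_k}\lesssim\|\el g_1\|_{L^2_tL^2_k}.
$$
Together with Step 1, this gives the estimate for $g_1+g_2$, which is the solution by Lemma~\ref{lem:energy} with $\AA=0$.
\end{proof}

\section{Estimates for the second equation}\label{sec:w}

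The next estimate provides the small parameter $\delta:=\eps^{(1-s)/4}\le1$.

\begin{prop}\label{prop:w}
Let $w_0\in\dot H^s\cap\dot H^1$ and $\el g,\ \el J\in L^2_tL^2_k$, where $J$ is a vector field. The problem
$$
\partial_tw=\frac1\eps\Delta w+\mu x\cdot\nabla w+g+\nabla\kappa*J, \qquad w(0)=w_0,
$$
has a unique solution in $L^\infty(0,T;\dot H^s\cap\dot H^1)$ for every $T>0$, and
$$
\sup_{t\ge0}e^{\lambda t}\|w(t)\|_{\dot H^s\cap\dot H^1}+\frac1\delta\|\el\nabla w\|_{L^2_tH^1}
\lesssim\|w_0\|_{\dot H^s\cap\dot H^1}+\|\el(g,J)\|_{L^2_tL^2_k}.
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
With $G:=g+\nabla\kappa*J$ and $\rho:=|\xi|$, the equation reads
$$
(\partial_t+\mu\xi\cdot\nabla_\xi)\,\widehat w=-\Bigl(\frac{\rho^2}\eps+2\mu\Bigr)\widehat w+\widehat G .
$$
This is a linear ordinary differential equation along each ray $t\mapsto e^{\mu t}\xi$, which determines $\widehat w$ uniquely. We set $\alpha:=s(1-s)$ and introduce the locally Lipschitz multiplier
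$$
b(\rho):=\begin{cases}\rho^{2s}(2-\rho^\alpha)&\text{if }0<\rho\le1,\\ \rho^2&\text{if }\rho\ge1,\end{cases}
\qquad
q(\rho):=\frac{\rho^2b}\eps+\mu\Bigl(sb-\frac{\rho b'}2\Bigr).
$$
Note that $b$ is comparable to $\rho^{2s}+\rho^2$. For $\rho<1$ we have $q\ge\rho^{2s+2}/\eps+\frac12\mu\alpha\rho^{2s+\alpha}$. For $\rho>1$ we have $q=\rho^4/\eps-\lambda\rho^2\ge\rho^4/(2\eps)$, by \eqref{eq:eps}. It follows that
\begin{equation}\label{eq:q}
q\gtrsim\delta^{-2}(\rho^2+\rho^4), \qquad \frac{b^2}q\lesssim\min(\rho^s,1).
\end{equation}
Both bounds are clear for $\rho>1$. For $\rho<1$, the second holds because $\alpha\le s$. For the first, $\alpha\le1-s$ gives $q/\rho^2\gtrsim\rho^{2s}/\eps+\rho^{s-1}\ge\eps^{(s-1)/2}$, as one sees by distinguishing $\rho\ge\sqrt\eps$ and $\rho\le\sqrt\eps$.

Since $|\widehat G|\le|\widehat g|+|\widehat J|/\rho$ and $\rho^{s-2}$ is integrable near the origin, \eqref{eq:q} implies
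\begin{equation}\label{eq:G}
\int\frac{b^2}q|\widehat G|^2\,\d\xi\lesssim\|g\|_{L^2}^2+\|J\|_{L^2}^2+\|J\|_{L^1}^2\lesssim\|(g,J)\|_{L^2_k}^2 .
\end{equation}
Along a ray, and because $\lambda=\mu(1-s)$, we compute
$$
(\partial_t+\mu\xi\cdot\nabla_\xi+2\mu+2\lambda)\bigl(b|\widehat w|^2\bigr)
=-2q|\widehat w|^2+2b\operatorname{Re}\bigl(\widehat G\,\overline{\widehat w}\bigr)
\le-q|\widehat w|^2+\frac{b^2}q|\widehat G|^2 .
$$
We multiply by $e^{2(\lambda+\mu)t}$, integrate in time along the ray, and then integrate over its starting point. As $e^{2\mu t}$ is the Jacobian of $\xi\mapsto e^{\mu t}\xi$, we obtain
$$
e^{2\lambda t}\!\int b|\widehat w(t)|^2\,\d\xi+\int_0^t\!e^{2\lambda\tau}\!\int q|\widehat w|^2\,\d\xi\,\d\tau
\le\int b|\widehat w_0|^2\,\d\xi+\int_0^t\!e^{2\lambda\tau}\!\int\frac{b^2}q|\widehat G|^2\,\d\xi\,\d\tau .
$$
The conclusion follows from \eqref{eq:q} and \eqref{eq:G}.
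\end{proof}

\section{Proof of the nonlinear stability theorem}\label{sec:proof}

We now prove Theorem~\ref{theo:main}. Let $U_0:=(g_0,w_0)$ and $\eta:=\|U_0\|_\XX$, and let $\ZZ$ be the Banach space of vector fields with
$$
\|F\|_\ZZ:=\|\el F\|_{L^2_tL^2_k}<\infty .
$$

\medskip\noindent
{\sl Step 1. The system with a given flux.}
For $F\in\ZZ$, we solve the first equation of \eqref{eq:gw} by Proposition~\ref{prop:g}, and then the second by Proposition~\ref{prop:w} with $J=\KK g+F$. The solution $U=(g,w)$ depends linearly on $(U_0,F)$. By \eqref{eq:K}, it satisfies
\begin{equation}\label{eq:lin}
\sup_{t\ge0}e^{\lambda t}\|U(t)\|_\XX+\|\el g\|_{L^2_tH^1_k}+\frac1\delta\|\el\nabla w\|_{L^2_tH^1}\lesssim\eta+\|F\|_\ZZ .
\end{equation}
Set $\|U\|_\WW:=\|g\|_{L^4_k}+\|\nabla w\|_{L^4}$ and $\NN(U,\bar U):=g\nabla\bar w+g\nabla\kappa*\bar g$. By \eqref{eq:standard} and H\"older's inequality,
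\begin{equation}\label{eq:N}
\|U\|_\WW^2\lesssim\|U\|_\XX\bigl(\|g\|_{H^1_k}+\|\nabla w\|_{H^1}\bigr), \qquad
\|\NN(U,\bar U)\|_{L^2_k}\lesssim\|U\|_\WW\|\bar U\|_\WW .
\end{equation}
From \eqref{eq:lin}, \eqref{eq:N} and \eqref{eq:QPbounds} we deduce
\begin{equation}\label{eq:lin2}
\|\el U\|_{L^4_t(\WW)}+\frac1\delta\|Q\nabla w\|_\ZZ\lesssim\eta+\|F\|_\ZZ .
\end{equation}

\medskip\noindent
{\sl Step 2. Existence and decay.}
The pair $U$ solves \eqref{eq:gw}--\eqref{eq:F} as soon as $F$ is a fixed point of
$$
\Phi(F):=Q\nabla w+\NN(U,U).
$$
If $\bar F\in\ZZ$ gives the solution $\bar U$, then $U-\bar U$ corresponds to the data $(0,F-\bar F)$, and
\begin{equation}\label{eq:diff}
\Phi(F)-\Phi(\bar F)=Q\nabla(w-\bar w)+\NN(U-\bar U,U)+\NN(\bar U,U-\bar U).
\end{equation}
By \eqref{eq:N} and \eqref{eq:lin2}, there is therefore a constant $C_0$ such that, whenever $\|F\|_\ZZ\le\eta$ and $\|\bar F\|_\ZZ\le\eta$,
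$$
\|\Phi(F)\|_\ZZ\le C_0(\delta+\eta)\,\eta, \qquad
\|\Phi(F)-\Phi(\bar F)\|_\ZZ\le C_0(\delta+\eta)\,\|F-\bar F\|_\ZZ .
$$
We choose $\eps_0$, compatible with \eqref{eq:eps}, and $\eta_0$ so that $C_0(\delta+\eta)\le1/2$ for $\eps<\eps_0$ and $\eta\le\eta_0$. Then $\Phi$ is a contraction of the closed ball of radius $\eta$ in $\ZZ$. For its fixed point $F$, \eqref{eq:lin} gives \eqref{eq:decay}. It also gives \eqref{eq:energy}, since the remaining norm $\|w\|_{L^2_t\dot H^s}$ is controlled by integrating \eqref{eq:decay} in time.

\medskip\noindent
{\sl Step 3. Uniqueness.}
Let $\bar U\in L^\infty_t(\XX)\cap L^2_t(\YY)$ be any solution with initial datum $U_0$. By \eqref{eq:N}, we have $\bar U\in L^4_t(\WW)$, and its flux $\bar F:=Q\nabla\bar w+\NN(\bar U,\bar U)$ belongs to $L^2_tL^2_k$. Let $t_0\ge0$ be the supremum of the times $t$ such that $F=\bar F$ a.e.\ on $(0,t)$. Suppose that $t_0<\infty$, and let $I:=(t_0,T)$ with $t_0<T<\infty$.

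By the uniqueness statements in Lemma~\ref{lem:energy} and Proposition~\ref{prop:w}, $U-\bar U$ coincides on $(0,T)$ with the solution of Step 1 for the data $(0,\one_I(F-\bar F))$. Moreover $F-\bar F$ equals the right-hand side of \eqref{eq:diff}. Using \eqref{eq:N} and \eqref{eq:lin2} as in Step 2, we get
$$
\|\one_I(F-\bar F)\|_\ZZ\le\Bigl(\frac12+C\|U\|_{L^4(I;\WW)}+C\|\bar U\|_{L^4(I;\WW)}\Bigr)\|\one_I(F-\bar F)\|_\ZZ .
$$
For $T$ close to $t_0$ the factor in parentheses is less than $1$. Then $F=\bar F$ on $I$, which contradicts the definition of $t_0$. Hence $F=\bar F$ for all times, and $U=\bar U$. \qed

\end{document}
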